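# QoS-Based Beamforming and Compression Design with Multi-Antenna Relays: Approximation Thresholds and Hidden Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper studies transmit power minimization under signal-to-interference-plus-noise ratio (SINR) and fronthaul constraints in a cooperative cellular downlink with multivariate compression. Global algorithms are known for single-antenna relays compressed in a prescribed order. We determine what can be done in polynomial time for $M$ relays with up to $N$ antennas each, measuring an algorithm by the factor of extra fronthaul that it needs to match the optimal power. For a prescribed order, the best factor is exactly $N$. Over the full multivariate compression region, which contains all orders, it is $\Theta(N\log M)$. Each upper bound is attained by a single semidefinite program. The lower bounds hold unless P = NP, even if the algorithm may use unlimited power. In particular, feasibility is strongly NP-hard once the relays have two antennas or the order is free. In contrast, with dirty-paper coding and a pooled fronthaul budget, the problem has an exact convex reformulation for any numbers of antennas. It is NP-hard again if either of these two features is removed.

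## I. Introduction

Hidden convexity explains why many beamforming problems can be solved globally. The classical example is downlink power minimization under SINR constraints. It is nonconvex as written, but it can be solved through a virtual uplink [1] or as a conic program [2].

In a cooperative cellular network, a central processor (CP) forms the beamformed signals and describes them to relay-like base stations over rate-limited fronthaul links. Multivariate compression [3] correlates the quantization noises of different relays so that they partly cancel over the air. The beamformers and the noise covariance must then be designed together. Fan, Liu, Liu, and Chang [4] showed that hidden convexity survives when each relay has one antenna and the compression order is given.

The model of [3] has neither restriction. A base station with several antennas must divide its fronthaul rate among spatial directions. The CP may also choose the compression order, or compress all signals jointly. This raises the question addressed here: can the general problem be solved efficiently, and if not, how much must an efficient design give up?

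### A. Prior Works

Park *et al.* [3] formulated the multi-antenna problem with one fronthaul constraint for every subset of relays, and computed stationary points of the weighted sum rate. For single-antenna relays and a given order, Liu *et al.* [5] established an uplink-downlink duality and a global algorithm for power minimization. In that setting, Ref. [4] proved that the semidefinite relaxation (SDR) is tight and gave linearly convergent fixed point iterations. Ref. [6] added per-antenna power constraints.

For multi-antenna relays in the uplink, Zhou *et al.* [7] showed that quantizer design under joint decoding is convex when the users' inputs are fixed. Patil and Yu [8] showed that, under a sum fronthaul constraint, Marton coding followed by multivariate compression achieves the distributed decode-forward region. This motivates the pooled model of Section V. We know of no earlier global guarantee or hardness result for downlink power minimization with multivariate compression when the relays have several antennas or the order is free.

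Several of our tools have antecedents. Splitting a description into layers is familiar from successive Wyner-Ziv coding [9]. The harmonic bound in Section III and the binary tree in Section IV were suggested by bounds on reachable houses in house allocation [10]. Hash families and dispersers have been used to create gaps in monotone satisfiability problems [11], [12]. Our auxiliary Lemma 2 combines that idea with pairwise independent hashing and with fingerprinting as in [13]. The variable $\mathbf B$ in Section V is the one used in [7].

### B. Our Contributions

The contributions of this paper are threefold.

- *A Layered SDR.* One semidefinite program (SDP) of polynomial size matches the optimal power over the full multivariate compression region, using $N(2\log_2M+6)$ times the fronthaul. For a prescribed order, the factor is $N$ (Theorem 1). The latter case with $N=1$ recovers the convex reformulation of [4].

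- *Matching Hardness.* Unless P = NP, the factor $N$ cannot be lowered at all, and the factor $O(N\log M)$ can be lowered by at most an absolute constant factor (Theorem 2 and Corollary 1).

- *New Hidden Convexity.* With dirty-paper coding (DPC) and a pooled fronthaul budget, one convex program gives globally optimal beamformers, noise covariance, and fronthaul allocation for any numbers of antennas (Theorem 3). Both features are needed (Proposition 1).

### C. Organization

Section II formulates the problems. Sections III–V present the three results, and the longer proofs are in the appendices.

Logarithms are to base two. Gaussian vectors are complex, circularly symmetric, and of zero mean. For a random variable $\xi$, we write $\|\xi\|^2=\mathbb E|\xi|^2$ and call this its power. A signal of zero power is *silent*. For a block matrix, $\mathbf A^{(t:T,t:T)}$ is the submatrix formed by block rows and columns $t,\dots,T$. Finally, $H_M=\sum_{j=1}^M1/j$.

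## II. System Model and Problem Formulation

### A. System Model

A CP serves single-antenna users $k\in\mathcal K=\{1,\dots,K\}$ through relays $m\in\mathcal M=\{1,\dots,M\}$. Relay $m$ has $N_m\le N$ antennas and fronthaul capacity $C_m>0$. The relays transmit
$$\mathbf x=(\mathbf x_1,\dots,\mathbf x_M)=\sum_k\mathbf v_ks_k+\mathbf e,$$
where $\mathbf s\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ and the compression noise $\mathbf e\sim\mathcal{CN}(\mathbf 0,\mathbf Q)$ are independent. We call $(\{\mathbf v_k\},\mathbf Q)$ a *design*. Its covariance is $\mathbf R=\sum_k\mathbf v_k\mathbf v_k^\dagger+\mathbf Q$, with diagonal blocks $\mathbf R_m$.

User $k$ receives $\mathbf h_k^\dagger\mathbf x$ plus noise of unit variance, where $\mathbf h_k\ne\mathbf 0$. Its SINR is
$$\mathrm{SINR}_k=\frac{|\mathbf h_k^\dagger\mathbf v_k|^2}{\sum_{j\ne k}|\mathbf h_k^\dagger\mathbf v_j|^2+\mathbf h_k^\dagger\mathbf Q\mathbf h_k+1}.\tag{1}$$

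For $\mathcal S\subseteq\mathcal M$, let $C(\mathcal S)=\sum_{m\in\mathcal S}C_m$ and
$$F(\mathcal S)=D_{\rm KL}\Big(P_{\mathbf s,\mathbf x_{\mathcal S}}\,\Big\|\,P_{\mathbf s}\times\prod_{m\in\mathcal S}P_{\mathbf x_m}\Big).$$
If the blocks $\mathbf R_m$ are nonsingular, then $F(\mathcal S)=\sum_{m\in\mathcal S}\log\det\mathbf R_m-\log\det\mathbf Q_{\mathcal S}$, where $\mathbf Q_{\mathcal S}$ is the principal submatrix for $\mathcal S$. The divergence also covers the singular cases.

The *full multivariate compression region* of [3] is
$$F(\mathcal S)\le C(\mathcal S),\quad\forall\,\mathcal S\subseteq\mathcal M.\tag{2}$$
Successive compression in the *prescribed order* $M,\dots,1$ requires
$$I(\mathbf x_m;\mathbf s,\mathbf x_{m+1},\dots,\mathbf x_M)\le C_m,\quad\forall\,m\in\mathcal M.\tag{3}$$
The chain rule gives
$$F(\mathcal S)=F(\mathcal S\setminus m)+I(\mathbf x_m;\mathbf s,\mathbf x_{\mathcal S\setminus m}),\quad m\in\mathcal S.\tag{4}$$
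Hence successive compression in any order implies (2).

### B. Problem Formulation

Given targets $\gamma_k>0$, we consider
$$\min\ \operatorname{tr}\mathbf R\quad\text{s.t.}\quad\mathrm{SINR}_k\ge\gamma_k\ \ \forall k,\quad\text{and (3)},\tag{PO}$$
$$\min\ \operatorname{tr}\mathbf R\quad\text{s.t.}\quad\mathrm{SINR}_k\ge\gamma_k\ \ \forall k,\quad\text{and (2)}.\tag{PF}$$
Problem (PO) with $N=1$ is the problem of [4].

Feasibility alone will turn out to be NP-hard, so no approximation ratio for the power is possible. We therefore measure the loss in fronthaul. An *$\alpha$-algorithm* takes an instance, a power budget $P$, and an accuracy $\eta\in(0,1)$. It does one of the following:

- It correctly reports that no feasible design has power at most $P$.
- It returns a design of power at most $(1+\eta)P$ that meets all SINR targets and satisfies the fronthaul constraints with capacities $\alpha C_m$.

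Its running time must be polynomial in the bit length of the rational data, $\max_mC_m$, and $\log(1/\eta)$.

## III. Layered SDR and Its Guarantee

### A. Layered SDR

We write each relay's signal as a sum of layers and limit the rate of every spatial direction in every layer. A *schedule* is a list of pairs $(m_t,c_t)$, $t=1,\dots,T$. Layer $\mathbf u_t$ belongs to relay $m_t$, and
$$\mathbf x_m=\sum_{t:\,m_t=m}\mathbf u_t.$$
Write this as $\mathbf x=\mathbf A\mathbf u$, and let $\mathbf g_k=\mathbf A^\dagger\mathbf h_k$. With $\mathbf Z=\sum_k\mathbf W_k+\boldsymbol\Omega$, the layered SDR is
$$\begin{aligned}\min_{\mathbf W_k,\boldsymbol\Omega\succeq\mathbf 0}\quad&\operatorname{tr}(\mathbf A\mathbf Z\mathbf A^\dagger)\\ \text{s.t.}\quad&(1+1/\gamma_k)\,\mathbf g_k^\dagger\mathbf W_k\mathbf g_k\ge\mathbf g_k^\dagger\mathbf Z\mathbf g_k+1,\quad\forall k,\\&2^{c_t}\boldsymbol\Omega^{(t:T,t:T)}\succeq\operatorname{diag}(\mathbf Z^{(t,t)},\mathbf 0),\quad\forall t.\end{aligned}\tag{5}$$
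Suppose that $\mathbf W_k=\mathbf w_k\mathbf w_k^\dagger$, and that $\mathbf u$ is $\sum_k\mathbf w_ks_k$ plus independent noise of covariance $\boldsymbol\Omega$. By the Schur complement, the last constraint is then equivalent to
$$\operatorname{Cov}(\mathbf u_t)\preceq2^{c_t}\operatorname{Cov}(\mathbf u_t\mid\mathbf s,\mathbf u_{t+1},\dots,\mathbf u_T).\tag{6}$$

We use three schedules, none of which depends on the channels.

- **S1:** $T=M$ and $(m_t,c_t)=(t,C_t)$.
- **S2:** Let $r_i=2^{-i}C(\mathcal M)$. Round $i=0,1,\dots$ lists $(m,2C_m)$ for every $m$ with $C_m\le r_i\le4MC_m$.
- **S3** (when all $C_m=C$): Round $j=M,M-1,\dots,1$ lists $(m,C/j)$ for every $m$.

**Theorem 1.** *Consider (PO) with S1 and $\alpha=N$, or (PF) with S2 and $\alpha=N(2\log M+6)$, or (PF) with S3 and $\alpha=NH_M$.*

1. *Every feasible design gives a feasible point of (5) with the same power.*
2. *Every feasible point of (5) gives, in closed form, a design of no greater power that is feasible for the capacities $\alpha C_m$.*

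*Consequently, an $\alpha$-algorithm exists in each case.*

### B. Proof of Theorem 1

The main step is to peel a layer off an arbitrary design.

**Lemma 1.** *Let $(\mathbf s,\mathbf x)$ be jointly Gaussian with $\rho=F(\mathcal M)<\infty$. Fix $m$ and $c>0$. There is a decomposition $\mathbf x_m=\mathbf x_m'+\mathbf u$, where $\mathbf x_m'$ is a multiple of $\mathbf x_m$ plus independent Gaussian noise, such that:*

1. *$\operatorname{Cov}(\mathbf u)\preceq2^c\operatorname{Cov}(\mathbf u\mid\mathbf s,\mathbf x_m',\mathbf x_{\mathcal M\setminus m})$.*
2. *Either $\mathbf x_m'=\mathbf 0$, or $\rho>c$ and replacing $\mathbf x_m$ by $\mathbf x_m'$ lowers $F(\mathcal M)$ by at least $c$.*

*Proof:* The case $\mathbf x_m=\mathbf 0$ is trivial. Otherwise, put $\mathbf o=(\mathbf s,\mathbf x_{\mathcal M\setminus m})$. Choose coordinates on the range of $\mathbf R_m$ in which $\operatorname{Cov}(\mathbf x_m)=\mathbf I$ and $\operatorname{Cov}(\mathbf x_m\mid\mathbf o)=\operatorname{diag}(\lambda_i)$. Since $\rho<\infty$, we have $0<\lambda_i\le1$.

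Let $\tilde{\mathbf x}$ be an independent copy of $\mathbf x_m$. For $\theta\in[0,1)$, set
$$\mathbf x_m'=\theta\mathbf x_m+\sqrt{\theta(1-\theta)}\,\tilde{\mathbf x},\qquad\mathbf u=\mathbf x_m-\mathbf x_m'.$$
Then $\mathbf u$ is independent of $\mathbf x_m'$ and has covariance $(1-\theta)\mathbf I$. Given $(\mathbf o,\mathbf x_m')$, its covariance equals that of $\mathbf x_m$, which is diagonal with entries $(1/\lambda_i+\theta/(1-\theta))^{-1}$. The ratios of its unconditional to its conditional variances are therefore
$$\beta_i(\theta)=1+(1-\theta)(1/\lambda_i-1)\ge1.$$

If $\max_i1/\lambda_i\le2^c$, take $\theta=0$. Otherwise $\rho\ge I(\mathbf x_m;\mathbf o)>c$, and we choose $\theta$ so that $\max_i\beta_i(\theta)=2^c$. Part 1 holds in both cases. In the second case, (4) shows that $F(\mathcal M)$ drops by
$$I(\mathbf x_m;\mathbf o)-I(\mathbf x_m';\mathbf o)=I(\mathbf u;\mathbf o\mid\mathbf x_m')=\sum_i\log\beta_i(\theta)\ge c.\qquad\square$$

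*Proof of Theorem 1, Part 1:* For S1, take $\mathbf u=\mathbf x$. The variance ratios of relay $m$ are at least one, and by (3) their product is at most $2^{C_m}$. Each is thus at most $2^{C_m}$, which is (6).

For S2 and S3, start from a design satisfying (2). For $t=1,\dots,T$, apply Lemma 1 with $(m_t,c_t)$ to the current signals. Call the removed part $\mathbf u_t$ and the remaining signals the *residuals*. Later layers are functions of the residuals and of fresh noise, so Part 1 of the lemma implies (6). It remains to show that all residuals end at zero.

Let $\rho$ denote $F(\mathcal M)$ for the current residuals, and let $\mathcal U$ be the set of relays whose residual is nonzero. Each residual is obtained from the corresponding original signal through its own independent channel. Data processing and (2) give, at all times,
$$\rho\le C(\mathcal U).\tag{7}$$

For S2, we claim that at the start of round $i$, we have $\rho\le r_i$ and $C_m\le r_i$ for all $m\in\mathcal U$. This is clear for $i=0$. Suppose that it holds for $i$. A relay with $r_i/2<C_m\le r_i$ is listed in round $i$ with $2C_m>\rho$, so its residual vanishes. Let $a$ be the total capacity of the relays that are listed in this round and remain in $\mathcal U$. The unlisted members of $\mathcal U$ have total capacity at most $r_i/4$. At the end of the round, Lemma 1 and (7) give
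$$\rho\le r_i-2a,\qquad\rho\le a+r_i/4.$$
Adding twice the second inequality to the first yields $\rho\le r_i/2$. This proves the claim, and $\mathcal U$ is empty once $r_i<\min_mC_m$.

For S3, we claim that $\rho\le jC$ at the start of round $j$. This holds for $j=M$. If at least $j$ relays remain in $\mathcal U$ after round $j$, then $\rho$ has dropped by at least $C$. Otherwise (7) gives $\rho\le(j-1)C$. In the last round $\rho\le C$, so every residual vanishes by Lemma 1.

Thus $\mathbf x=\mathbf A\mathbf u$ with $(\mathbf s,\mathbf u)$ jointly Gaussian. The SINRs and the power are unchanged, and we obtain a feasible point of (5).

*Part 2:* Given a feasible point of (5), use the standard extraction
$$\mathbf w_k=\mathbf W_k\mathbf g_k\big/\sqrt{\mathbf g_k^\dagger\mathbf W_k\mathbf g_k}.$$
The Cauchy-Schwarz inequality gives $\mathbf w_k\mathbf w_k^\dagger\preceq\mathbf W_k$, while $|\mathbf g_k^\dagger\mathbf w_k|^2=\mathbf g_k^\dagger\mathbf W_k\mathbf g_k$. Replacing $\mathbf W_k$ by $\mathbf w_k\mathbf w_k^\dagger$ therefore preserves feasibility and does not increase the objective.

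Take $\mathbf v_k=\mathbf A\mathbf w_k$ and $\mathbf Q=\mathbf A\boldsymbol\Omega\mathbf A^\dagger$. This design meets the SINR targets, and (6) gives $I(\mathbf u_t;\mathbf s,\mathbf u_{t+1},\dots,\mathbf u_T)\le Nc_t$. This settles S1. For the other schedules, data processing and the chain rule give
$$F(\mathcal S)\le N\sum_{t:\,m_t\in\mathcal S}c_t.$$
Under S2, each relay is listed at most $\log M+3$ times. Under S3, its entries sum to $H_MC$. The running time is treated in Appendix A. $\square$

Part 1 reproduces $\mathbf R$ exactly, and Part 2 can only decrease it in the semidefinite order. Both parts therefore remain valid when per-relay or per-antenna power constraints are added.

## IV. Optimality of the Layered SDR

### A. Main Result

The following theorem gives both lower bounds through one reduction.

**Theorem 2.** *Let $N\ge1$ and $\tau\ge0$ be integers with $B=N2^\tau\ge2$. Let $\epsilon\in(0,1]$ and*
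$$\alpha^*=N(1+\tau/2).$$
*From a 3-CNF formula $\varphi$, one can construct an instance in time polynomial in $|\varphi|$, $B$, and $1/\epsilon$. It has $(B|\varphi|)^{O(1)}$ relays with at most $N$ antennas each, integer channels and capacities, and all targets equal to $4$. Moreover:*

1. *If $\varphi$ is satisfiable, there is a design that is feasible under successive compression in some order, and its power has a computable bound of polynomial bit length. For $\tau=0$, the order is the prescribed one.*
2. *If $\varphi$ is unsatisfiable, then (PF) is infeasible even with capacities $(\alpha^*-\epsilon)C_m$.*

*Proof:* The instance is constructed in Section IV-C and analyzed in Appendix C. $\square$

**Corollary 1.** *There is an absolute constant $c>0$ such that, unless P = NP:*

1. *For every $N\ge2$ and $\epsilon>0$, (PO) has no $(N-\epsilon)$-algorithm.*
2. *For every $N\ge1$, (PF) has no $(cN\log M)$-algorithm.*

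*Moreover, feasibility is strongly NP-hard for (PO) with $N=2$ and for (PF) with $N=1$. So is deciding whether some compression order is feasible when $N=1$.*

*Proof:* For Part 1, take $\tau=0$. For Part 2, take $\epsilon=1$ and $\tau=\lceil\log(N|\varphi|)\rceil$. Then $\log M=O(\tau)$ and $\alpha^*-1\ge N\tau/2$. The last two claims use $(N,\tau)=(2,0)$ and $(1,1)$. In these cases the channels can be taken polynomially bounded, as shown at the end of Appendix C. $\square$

### B. Two Building Blocks

The first block is combinatorial. Consider a monotone (AND/OR) circuit whose inputs are divided into groups of size $B$. A group is *full* if all its inputs are true.

**Lemma 2.** *From $\varphi$ and $B\ge2$, one can construct such a circuit in time $(B|\varphi|)^{O(1)}$ with the following properties. If $\varphi$ is satisfiable, the circuit accepts an assignment with exactly one true input in each group. If $\varphi$ is unsatisfiable, every accepted assignment has a full group.*

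*Proof:* See Appendix B. $\square$

The second block turns SINR constraints into a comparison of powers. Let $\sigma$ and $\delta$ be linear forms in the transmitted signals. A *comparator* $(\sigma,\delta)$ consists of a new single-antenna relay with signal $t$ and two new users with target $4$. The users have symbols $s$ and $s'$. Before noise, they receive
$$y=t+\sigma+\delta,\qquad y'=t+\sigma-\delta.$$

**Lemma 3.** *If both targets are met, then*
$$\|t+\sigma\|^2+1\le20\|\delta\|^2.\tag{8}$$
*Conversely, let $e,e'\sim\mathcal{CN}(0,1/4)$, with $s,s',e,e',\sigma$ independent. Both targets are met if*
$$\delta=a(s-s'+e),\quad t=a(s+s'+e'),\quad a^2\ge2(\|\sigma\|^2+1).\tag{9}$$

*Proof:* By symmetry, assume that $\|y\|\ge\|y'\|$. The parallelogram law gives $\|y\|\ge\|t+\sigma\|$. The two targets imply
$$|\mathbb E[y\bar s]|^2\ge\tfrac45(\|y\|^2+1),\qquad|\mathbb E[y'\bar s]|^2\le\tfrac15(\|y'\|^2+1).$$
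Hence $2\|\delta\|\ge|\mathbb E[(y-y')\bar s]|\ge\sqrt{(\|y\|^2+1)/5}$, which proves (8). Under (9), both SINRs equal $4a^2/(a^2/2+\|\sigma\|^2+1)\ge4$. $\square$

Each of the two signals in (9) has power $9a^2/4$ and needs rate $\log9<4$.

### C. Construction of the Network

Let $D=2^\tau$, and take a complete binary tree with $D$ leaves. Identify each tree vertex $v$ with the set of leaves below it. Index the inputs of group $j$ in Lemma 2 by pairs $(\ell,i)$, where $\ell$ is a leaf and $1\le i\le N$.

Attach to the circuit's output one *terminal wire* for each triple $(j,v,i)$. Insert binary trees of gates so that every fan-in and fan-out is at most two, treating copy gates as OR gates. Inputs and gates are called *nodes*. Let $d$ be the largest number of nodes on a directed path. Set
$$L_0=4d+5,\qquad\mu=\tfrac13\,2^{-12B\alpha^*},\qquad\vartheta=(\mu/80)^d.$$
Choose an even integer $L$, of the same order as the following bound, with
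$$L>\epsilon^{-1}\Big[N\log\frac{80}{\mu\vartheta}+\alpha^*(12N+L_0+1)\Big].\tag{10}$$

The network has two kinds of relays.

- *Light relays* have one antenna and capacity $4$. There is one with signal $x_e$ for each wire $e$, one with signal $z_{j\ell i}$ for each input, and one inside each comparator.
- *Heavy relays* have $N$ antennas and capacity $L+L_0+1$. There is one for each $(j,\ell)$, with signal $\mathbf w_{j\ell}=(w_{j\ell i})_{i\le N}$.

The prescribed order compresses the light relays first.

Let $\sigma_g$ be the sum of $x_e$ over the wires leaving node $g$. The users are those of the following comparators.

| Element | Comparators |
|---|---|
| Input $g=(j,\ell,i)$ | $(\sigma_g,\ z_{j\ell i})$ |
| OR gate $g$ | $(\sigma_g,\ \sum_{e\text{ entering }g}x_e)$ |
| AND gate $g$ | $(\sigma_g,\ x_e)$ for each $e$ entering $g$ |
| Terminal wire $e=(j,v,i)$ | $(2^{\lvert v\rvert L/2}S_{jvi},\ x_e)$ |

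Here $S_{jvi}=\sum_{\ell\in v}(z_{j\ell i}+w_{j\ell i})$.

The idea is as follows. A strong terminal wire forces a set of strong inputs that the circuit accepts. The terminal comparators then force the heavy relays to cancel these inputs. The heavy relays of a group can cancel any one input, but they need about $\alpha^*$ times their capacity to cancel a full group.

## V. Hidden Convexity with DPC and Pooled Fronthaul

Suppose now that the CP uses DPC in the order $1,\dots,K$, so that the sum in (1) runs over $j>k$ only [3]. Suppose also that a total budget $\bar C$ may be divided freely among the links. By (4), the rates of successive compression sum to $F(\mathcal M)$ in every order. The problem is therefore
$$\min\ \operatorname{tr}\mathbf R\quad\text{s.t.}\quad\mathrm{SINR}_k^{\rm DPC}\ge\gamma_k\ \ \forall k,\qquad F(\mathcal M)\le\bar C.\tag{PD}$$

Let $\bar R=\sum_k\log(1+\gamma_k)$ and $\mathbf H_k=[\mathbf h_1,\dots,\mathbf h_k]$. Consider the following program in $\mathbf u>\mathbf 0$ and $\mathbf B=\operatorname{diag}(\mathbf B_1,\dots,\mathbf B_M)$, where $\mathbf B_m$ has size $N_m$:
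$$\begin{aligned}\min\quad&\sum_k1/u_k\\ \text{s.t.}\quad&\mathbf H_k^\dagger\mathbf B\mathbf H_k+\operatorname{diag}(u_1,\dots,u_{k-1},-\gamma_ku_k)\succeq\mathbf 0,\quad\forall k,\\&-\log\det(\mathbf I-\mathbf B)\le\bar C-\bar R,\qquad\mathbf 0\preceq\mathbf B\prec\mathbf I.\end{aligned}\tag{11}$$
This program is jointly convex in $(\mathbf u,\mathbf B)$.

**Theorem 3.** *Problem (PD) is feasible if and only if $\bar C>\bar R$. In that case it has the same optimal value as (11), and an optimal design is recovered from a solution of (11) by linear algebra.*

*Proof:* Restricting each relay to a subspace of its antenna space gives an instance of the same form. Feasible points of the restricted problems extend by zero. When converting a design, we may thus assume that all $\mathbf R_m\succ\mathbf 0$. When converting a point of (11), we may assume that $\mathbf B\succ\mathbf 0$. Feasibility keeps the restricted channels nonzero. Let $n$ be the total number of antennas after this restriction.

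*An identity.* For block diagonal $\mathbf 0\prec\mathbf B\prec\mathbf I$, put $\boldsymbol\Xi=\mathbf B^{-1}-\mathbf I$. Define recursively
$$\boldsymbol\Gamma_k=\mathbf B^{-1}+\sum_{j<k}p_j\mathbf h_j\mathbf h_j^\dagger,\qquad p_k=\frac{\gamma_k}{\mathbf h_k^\dagger\boldsymbol\Gamma_k^{-1}\mathbf h_k}.$$
By the Schur complement and the Woodbury identity, the $k$-th matrix inequality in (11) reads
$$\mathbf h_k^\dagger\Big(\mathbf B^{-1}+\sum_{j<k}\mathbf h_j\mathbf h_j^\dagger/u_j\Big)^{-1}\mathbf h_k\ge\gamma_ku_k.$$
By induction on $k$, the best choice for this $\mathbf B$ is $u_k=1/p_k$.

The matrix $\boldsymbol\Delta_k=\boldsymbol\Gamma_k-(p_k/\gamma_k)\mathbf h_k\mathbf h_k^\dagger$ is positive semidefinite and annihilates $\boldsymbol\Gamma_k^{-1}\mathbf h_k$. Also, $\det\boldsymbol\Gamma_{k+1}=(1+\gamma_k)\det\boldsymbol\Gamma_k$, so
$$\frac{\det\boldsymbol\Gamma_{K+1}}{\det\boldsymbol\Xi}=\frac{2^{\bar R}}{\det(\mathbf I-\mathbf B)}.\tag{12}$$
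For any design, the slack of the $k$-th SINR constraint is
$$a_k=|\mathbf h_k^\dagger\mathbf v_k|^2/\gamma_k-\sum_{j>k}|\mathbf h_k^\dagger\mathbf v_j|^2-\mathbf h_k^\dagger\mathbf Q\mathbf h_k-1.$$
Collecting terms gives
$$\operatorname{tr}\mathbf R+\operatorname{tr}(\boldsymbol\Xi\mathbf R)=\sum_k\big(p_k+p_ka_k+\mathbf v_k^\dagger\boldsymbol\Delta_k\mathbf v_k\big)+\operatorname{tr}(\boldsymbol\Gamma_{K+1}\mathbf Q).\tag{13}$$

*From (PD) to (11).* Given a feasible design, take $\boldsymbol\Xi=\nu\operatorname{diag}(\mathbf R_m^{-1})$ with $\nu>0$. Then $\operatorname{tr}(\boldsymbol\Xi\mathbf R)=n\nu$, and the fronthaul constraint gives $\det\mathbf Q\ge2^{-\bar C}\nu^n/\det\boldsymbol\Xi$. Suppose that
$$-\log\det(\mathbf I-\mathbf B)\ge\bar C-\bar R.\tag{14}$$
Then (12) gives $\det(\boldsymbol\Gamma_{K+1}\mathbf Q)\ge\nu^n$. The arithmetic-geometric mean (AM-GM) inequality gives $\operatorname{tr}(\boldsymbol\Gamma_{K+1}\mathbf Q)\ge n\nu$, and (13) yields $\operatorname{tr}\mathbf R\ge\sum_kp_k$.

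As $\nu$ grows from $0$ to $\infty$, the left side of (14) decreases from $\infty$ to $0$, and $p_1\to\infty$. If $\bar C\le\bar R$, then (14) holds for every $\nu$, which contradicts $\operatorname{tr}\mathbf R<\infty$. Hence $\bar C>\bar R$. Choosing $\nu$ with equality in (14) gives a feasible point of (11) with objective at most $\operatorname{tr}\mathbf R$.

*From (11) to (PD).* If $\bar C>\bar R$, then (11) is feasible with $\mathbf B$ a small multiple of $\mathbf I$. Its sublevel sets are compact, so it has a solution. Given any feasible $\mathbf B$, set
$$\mathbf Q=\nu\boldsymbol\Gamma_{K+1}^{-1},\qquad\mathbf v_k=\sqrt{b_k}\,\boldsymbol\Gamma_k^{-1}\mathbf h_k,$$
and determine $b_K,\dots,b_1$ successively from $a_k=0$. For $\nu\ge0$, each $b_k$ is positive, affine, and nondecreasing in $\nu$. Identity (13) becomes
$$\operatorname{tr}\mathbf R+\operatorname{tr}(\boldsymbol\Xi\mathbf R)=\sum_kp_k+n\nu.$$
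Thus $\operatorname{tr}\mathbf R<\sum_kp_k$ at $\nu=0$. Since $\operatorname{tr}\mathbf R$ is affine and strictly increasing, it equals $\sum_kp_k$ at a unique $\nu>0$. At this value, $\operatorname{tr}(\boldsymbol\Xi\mathbf R)=n\nu$. The AM-GM inequality gives $\det\boldsymbol\Xi\prod_m\det\mathbf R_m\le\nu^n$, and so
$$F(\mathcal M)\le\log\frac{\det\boldsymbol\Gamma_{K+1}}{\det\boldsymbol\Xi}=\bar R-\log\det(\mathbf I-\mathbf B)\le\bar C.$$
The design is feasible and has power $\sum_kp_k\le\sum_k1/u_k$. $\square$

**Proposition 1.** *Power minimization is NP-hard in each of the following cases: (a) linear precoding with a pooled budget and $N=1$; (b) DPC with the individual constraints (3) and $N=2$.*

*Proof:* See Appendix D. $\square$

## VI. Conclusion

We have determined how much extra fronthaul a polynomial-time algorithm needs in QoS-based beamforming and compression design. Unless P = NP, the factor is exactly $N$ for a prescribed order and $\Theta(N\log M)$ over the full region. A layered SDR attains both. With DPC in a given order and a pooled budget, the problem is exactly convex after a change of variables.

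These are worst-case results for single-antenna users and Gaussian test channels without time sharing. The constant in the $\Theta(N\log M)$ threshold remains open, as does the complexity of choosing the DPC order in (PD).

## Appendix A: Running Time in Theorem 1

Add to (5) the constraint that the objective is at most $(1+\eta)P$. The ellipsoid method finds a point of a convex set in polynomial time if the set has a polynomial-time separation oracle, lies in a ball of radius $2^{\rm poly}$, and contains a ball of radius $2^{-\rm poly}$ [14]. We check the last two conditions.

Let $\mathbf u$ have covariance $\mathbf Z$ at a feasible point. Let $\mathbf r_t$ be the sum of the layers $t'\ge t$ of relay $m_t$. The matrix inequality in (5) and $\mathbf Z\succeq\boldsymbol\Omega$ give $\|\mathbf u_t\|^2\le2^{c_t}\|\mathbf r_t\|^2$. For the first layer of a relay, $\mathbf r_t=\mathbf x_{m_t}$. Each subsequent tail sum has norm at most $1+2^{c_t/2}$ times the preceding one. Hence $\operatorname{tr}\mathbf Z\le2^{\rm poly}P$.

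If a feasible design has power at most $P$, Part 1 of Theorem 1 gives a point $(\{\mathbf W_k\},\boldsymbol\Omega)$. Replace it by
$$\big(\{(1+\eta/2)\mathbf W_k+\zeta^2\mathbf I\},\ (1+\eta/2)\boldsymbol\Omega+\zeta\mathbf I\big).$$
The $t$-th matrix inequality now has margin at least $(2^{c_t}-1)\zeta-K\zeta^2$. For a suitable $\zeta=2^{-\rm poly}$, every constraint has margin at least $\zeta^2$. This provides the inner ball, even after each $2^{c_t}$ is rounded down to polynomially many bits.

If the method finds a point, Part 2 converts it to a design, specified by the rational matrices $\mathbf v_k\mathbf v_k^\dagger$ and $\mathbf Q$. Otherwise no feasible design has power at most $P$.

## Appendix B: Proof of Lemma 2

Let $\varphi$ have $n$ variables. Put $\kappa=2B^2$, and choose a prime $q$ with $8\kappa^2n^2<q\le16\kappa^2n^2$. The *fingerprint* of $y\in\{0,1\}^i$ at $r\in\mathbb F_q$ is $f_y(r)=\sum_{j\le i}y_jr^{j-1}$. Distinct strings of the same length $i\le n$ have equal fingerprints at fewer than $n$ points.

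### A. The Circuit

There is one group for each $(i,r,u,w)\in\{1,\dots,n\}\times\mathbb F_q^3$, with inputs numbered $0,\dots,B-1$. Let $g_{u,w}(a)=((ua+w)\bmod q)\bmod B$. For $a\in\mathbb F_q$, define the gate
$$T_i(r,a)=\bigwedge_{u,w}\big[\text{input }g_{u,w}(a)\text{ of group }(i,r,u,w)\big].$$

We define gates $A_i(r,a)$ and sets $\mathcal P_i(r)\subseteq\{0,1\}^i$ recursively. The set $\mathcal P_0(r)$ contains only the empty string.

- $A_i(r,a)$ is true if and only if $T_i(r,a)$ is true and, for every $r'\in\mathbb F_q$, some $y\in(\mathcal P_{i-1}(r)\cap\mathcal P_{i-1}(r'))\times\{0,1\}$ has $f_y(r)=a$.
- $\mathcal P_i(r)$ consists of the strings $y\in\mathcal P_{i-1}(r)\times\{0,1\}$ for which $A_i(r,f_y(r))$ is true.

The circuit accepts if, for every $r$, there is an $a$ such that each clause is satisfied by some $y\in\mathcal P_n(r)$ with $f_y(r)=a$.

Each quantifier over $y$ is a reachability question in a layered graph of polynomial size. For $A_i$, a vertex records the length of a prefix and its fingerprints at $r$ and $r'$. For the output, it records the length, the fingerprint at $r$, and whether the clause is already satisfied. Vertices are enabled by previously defined gates $A_j$. Layered reachability is computed by AND and OR gates, so the circuit is monotone and has size polynomial in $q$ and $|\varphi|$.

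Constants are eliminated in the usual way. The circuit rejects the all-false assignment. If it simplifies to the constant false, replace it by the AND of one group.

### B. Satisfiable Formulas

Let $y$ satisfy $\varphi$, and let $y^i$ be its prefix of length $i$. In group $(i,r,u,w)$, make only the input $g_{u,w}(f_{y^i}(r))$ true. By induction, $y^i\in\mathcal P_i(r)$ for all $i$ and $r$. Hence the circuit accepts.

### C. Unsatisfiable Formulas

Suppose that the circuit accepts an assignment with no full group. We show that $\varphi$ is satisfiable.

First, for each $(i,r)$, at most $\kappa$ gates $T_i(r,a)$ are true. Suppose instead that the set $\mathcal A$ of such $a$ is larger. For uniform $(u,w)$, the values $g_{u,w}(a)$ are pairwise independent. Each takes any given value with probability at least $1/(2B)$. By Chebyshev's inequality, $g_{u,w}(\mathcal A)$ misses a given value with probability at most $2B/|\mathcal A|<1/B$. Some $g_{u,w}$ therefore maps $\mathcal A$ onto all $B$ values. Its group is full, a contradiction.

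Call $r$ *$i$-good* if $y\mapsto f_y(r)$ is injective on $\mathcal P_j(r)$ for every $j\le i$. In that case $|\mathcal P_j(r)|\le\kappa$ for $j\le i$. Every $r$ is $1$-good.

Fix an $i$-good point $r_0$, where $i<n$. Let $r$ be any $i$-good point, and let $y\in\mathcal P_i(r)$. The gate $A_i(r,f_y(r))$, with $r'=r_0$, provides a string
$$y'\in(\mathcal P_{i-1}(r)\cap\mathcal P_{i-1}(r_0))\times\{0,1\}$$
with $f_{y'}(r)=f_y(r)$. Then $y'\in\mathcal P_i(r)$, and injectivity gives $y'=y$. It follows that
$$\mathcal P_{i+1}(r)\subseteq\mathcal P_{i-1}(r_0)\times\{0,1\}^2.$$
The right side has at most $4\kappa$ strings and does not depend on $r$. Fewer than $8\kappa^2n$ points give a collision among these strings. All other $i$-good points are $(i+1)$-good.

Since $q>8\kappa^2n^2$, induction shows that an $n$-good point $r$ exists. The strings that the output gate provides for this $r$ all lie in $\mathcal P_n(r)$ and share one fingerprint. They are therefore equal, and this string satisfies every clause. $\square$

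## Appendix C: Proof of Theorem 2

The size bounds follow from Lemma 2 and (10), since every channel coefficient has $O(DL)$ bits.

### A. Satisfiable Formulas

Fix an accepted assignment with one true input in each group. In each comparator, choose one summand of $\delta$ as its *carrier* and make any other summand silent. At a true OR gate, choose a true wire. Every $x_e$ and $z_{j\ell i}$ occurs in exactly one $\delta$, so these choices do not conflict.

Let the carrier and the relay $t$ transmit as in (9). Put
$$G=14^d,\qquad\Lambda=4(2^{DL}DG+1).$$
Use $a^2=\Lambda$ in the terminal comparators. In the others, use $a^2=2(\|\sigma_g\|^2+1)$, proceeding in reverse topological order. Distinct carriers are independent, so Lemma 3 shows that all nonterminal comparators meet their targets.

If the wires leaving $g$ have power at most $\pi\ge1$, the carriers of its comparators have power at most $\frac92(2\pi+1)\le14\pi$. Terminal wires have power at most $3\Lambda$, so every input has power at most $3G\Lambda$. A nonsilent wire leaving a false node is nonterminal and enters a false gate. Hence every false input has power at most $G$.

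Now fix a group, omit its index $j$, and let $(\ell^*,i^*)$ be its true input. Exchange children in the tree so that $\ell^*$ is leftmost, and list the leaves from left to right as $\ell_1,\dots,\ell_D$. Put $r_0=z_{\ell^*i^*}$. Take fresh independent Gaussian variables $r_1,\dots,r_D$ with
$$\|r_b\|^2=2^{-b(L+L_0)}\|r_0\|^2.$$
Set $w_{\ell_bi^*}=r_b-r_{b-1}$, and make the other heavy antennas silent.

Compress the light relays first, and then the heavy relays of each group in the order $\ell_1,\dots,\ell_D$. A light relay needs rate at most $\log9$. A heavy relay needs $\log(1+2^{L+L_0})\le L+L_0+1$. For $\tau=0$, this is the prescribed order.

A tree vertex $v$ occupies positions $b+1,\dots,b+|v|$, where $b$ is a multiple of $|v|$. The true input and the heavy relays contribute $r_{|v|}$ to $S_{vi^*}$ if $b=0$. Otherwise they contribute $r_{b+|v|}-r_b$. The false inputs are independent of these terms. For every $v$ and $i$, therefore,
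$$2^{|v|L}\|S_{vi}\|^2\le6G\Lambda2^{-L_0}+2^{DL}DG\le\Lambda/2-1,$$
where we used $2^{L_0}\ge24G$. By Lemma 3, the terminal comparators also meet their targets. Every relay has power at most $6G\Lambda$. This proves Part 1.

### B. Unsatisfiable Formulas

Suppose that a design is feasible for (PF) with capacities $(\alpha^*-\epsilon)C_m$.

*Step 1: Light relays are nearly independent.* Let $\boldsymbol\Phi\succeq\mathbf 0$ have diagonal entries at most one. By the AM-GM inequality, all but one of its eigenvalues have product less than $3$. Hence
$$\lambda_{\min}(\boldsymbol\Phi)\ge\det\boldsymbol\Phi/3.\tag{15}$$
Let $\mathcal S$ consist of at most $3B$ light relays, and let $\boldsymbol\Phi$ be the correlation matrix of its nonsilent members. Then $-\log\det\boldsymbol\Phi\le F(\mathcal S)\le12B\alpha^*$. For all coefficients $a_m$, it follows that
$$\Big\|\sum_{m\in\mathcal S}a_mx_m\Big\|^2\ge\mu\sum_{m\in\mathcal S}|a_m|^2\|x_m\|^2.\tag{16}$$

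*Step 2: Some group has only strong inputs.* Let $\Pi$ be the largest power of a terminal wire. It is positive by (8). Declare an input true if its signal has power at least $\vartheta\Pi$.

Suppose that a wire leaving node $g$ has power at least $\pi$. By (8) and (16), each comparator of $g$ has $20\|\delta\|^2\ge\mu\pi$. Since $\delta$ has at most two summands, one of them has power at least $\mu\pi/80$.

Let $k(g)$ be the largest number of nodes on a path ending at $g$. By induction on $k(g)$, the preceding observation shows that $g$ is true whenever a wire leaving it has power at least $(\mu/80)^{d-k(g)}\Pi$. This applies to the strongest terminal wire, so the circuit accepts. By Lemma 2, some group is full. Omitting its index, we have
$$\|z_{\ell i}\|^2\ge\vartheta\Pi\quad\text{for all }\ell,i.$$

*Step 3: This group needs too much fronthaul.* Let $t_{vi}$ be the relay inside the terminal comparator $(v,i)$, and put $\xi_{vi}=S_{vi}+2^{-|v|L/2}t_{vi}$. By (8),
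$$\|\xi_{vi}\|^2\le20\Pi\,2^{-|v|L}.\tag{17}$$

At a leaf, $w_{\ell i}=\xi_{\ell i}-(z_{\ell i}+2^{-L/2}t_{\ell i})$. Combine these identities over $i$ with any unit coefficient vector. By (16), the terms in parentheses contribute a variable of power at least $\mu\vartheta\Pi$. By (17) and (10), the terms $\xi_{\ell i}$ contribute one of power at most $20N\Pi2^{-L}\le\mu\vartheta\Pi/4$. The triangle inequality gives
$$\operatorname{Cov}(\mathbf w_\ell)\succeq(\mu\vartheta\Pi/4)\,\mathbf I.\tag{18}$$

Let $\mathcal V$ consist of the root and all left children in the tree. Then
$$|\mathcal V|=D,\qquad\sum_{v\in\mathcal V}|v|=D(1+\tau/2).$$
The map from $(w_{\ell i})_\ell$ to $(\sum_{\ell\in v}w_{\ell i})_{v\in\mathcal V}$ has an integer inverse, because the sum at a right child is the sum at its parent minus that at its sibling. Its determinant is therefore $\pm1$.

Let $\mathbf o$ collect $\mathbf s$ and this group's signals $z_{\ell i}$ and $t_{vi}$. Given $\mathbf o$, the above sums differ from the $\xi_{vi}$ by constants. Hadamard's inequality and (17) give
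$$\det\operatorname{Cov}\big((\mathbf w_\ell)_\ell\mid\mathbf o\big)\le(20\Pi)^B\,2^{-\alpha^*DL}.\tag{19}$$

Let $\mathcal S$ consist of the group's $D$ heavy relays and the at most $3B$ light relays in $\mathbf o$. By (4), (18), and (19),
$$\begin{aligned}F(\mathcal S)&\ge\sum_\ell\log\det\operatorname{Cov}(\mathbf w_\ell)-\log\det\operatorname{Cov}\big((\mathbf w_\ell)_\ell\mid\mathbf o\big)\\&\ge D\Big[\alpha^*L-N\log\frac{80}{\mu\vartheta}\Big].\end{aligned}$$
On the other hand, $C(\mathcal S)\le D(12N+L+L_0+1)$. By (10), $F(\mathcal S)>(\alpha^*-\epsilon)C(\mathcal S)$. This contradiction proves Part 2.

### C. Strong NP-Hardness

When $B=2$, the formula itself has the properties in Lemma 2, with the two literals of each variable forming a group. With this circuit, $d=O(\log|\varphi|)$. For fixed $\epsilon$, (10) then allows $L=O(\log|\varphi|)$. All channel coefficients and all numbers $2^{C_m}$ are thus polynomially bounded. Taking $\epsilon=1/2$ gives $\alpha^*-\epsilon\ge1$ in both cases used in Corollary 1. $\square$

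## Appendix D: Proof of Proposition 1

Take a 3-CNF formula with $n$ variables, and add the clause $\lambda\vee\neg\lambda$ for each variable. Let $J$ be the number of clauses. Let $L$ be a sufficiently large even multiple of $J^2$, and put $C=L+\lceil\log(20J)\rceil$. In each case, we show that a feasible design of power at most $P=80J$ exists if and only if the formula is satisfiable.

Each occurrence of a literal $\lambda$ in a clause $c$ has a single-antenna relay $x_{c\lambda}$. Each clause has a user with target $4$ that receives $\sum_{\lambda\in c}x_{c\lambda}$. Each literal has an antenna $w_\lambda$ and a single-antenna relay $\delta_\lambda$. Put
$$X_\lambda=\sum_cx_{c\lambda},\qquad\sigma_\lambda=2^{L/2}(w_\lambda+X_\lambda).$$

If the formula is satisfiable, serve each clause through one true literal by sending $4(s+e)$ with $\|e\|^2=1/8$. This uses power $18$ and rate $\log9$. For true $\lambda$, let $w_\lambda$ be $-X_\lambda$ plus independent noise of power $2^{-L}$, which needs rate at most $C$. Make the remaining $x_{c\lambda}$ and $w_\lambda$ silent. Then $\|\sigma_\lambda\|^2\le1$ for all $\lambda$.

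In any feasible design, each clause has an occurrence of power at least $4/9$. Call a literal with such an occurrence *active*. If the formula is unsatisfiable, some variable has both literals active, and at least $n+1$ literals are active in all.

*Case (a).* Make each $w_\lambda$ a separate relay, add the comparators $(\sigma_\lambda,\delta_\lambda)$, and set $\bar C=nC+20J$. For a satisfiable formula, (9) with $a^2=4$ completes a design within both budgets.

Conversely, (8) and the power budget give $\|\sigma_\lambda\|^2=O(P)$. For an active literal, the correlation matrix of the nonsilent relays in $\sigma_\lambda$ therefore has an eigenvalue $O(P2^{-L})$. By (15), its determinant is $O(P2^{-L})$. These sets of relays are disjoint. For an unsatisfiable formula, Fischer's inequality thus gives
$$F(\mathcal M)\ge(n+1)(L-O(\log P))>\bar C.$$

*Case (b).* Put $w_\lambda$ and $w_{\neg\lambda}$ on one relay of capacity $C$. Give each $x_{c\lambda}$ capacity $4$. With $\gamma=4^{C+4J}$, give each $\delta_\lambda$ capacity $\log(4\gamma)$. For each literal, add a user with target $\gamma$ that receives $\sigma_\lambda+\sqrt\gamma\,\delta_\lambda$. Compress the relays $\delta_\lambda$ first, then the $x_{c\lambda}$, and then the two-antenna relays. For a satisfiable formula, $\delta_\lambda=2(s+e)$ with $\|e\|^2=1/(2\gamma)$ completes a feasible design of power at most $P$.

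Conversely, let $\mathbf o=(\mathbf s,\{\delta_\lambda\})$ and $q_\lambda=\operatorname{Var}(\sigma_\lambda\mid\mathbf o)$. The constraints (3) give $I(\sigma_\lambda;\mathbf o)\le C+4J$, so $\|\sigma_\lambda\|^2\le\gamma q_\lambda/4$. The compression noise at the user of $\lambda$ has power at least $q_\lambda$. Its target therefore implies
$$\gamma q_\lambda\le\|\sigma_\lambda+\sqrt\gamma\,\delta_\lambda\|^2\le\gamma q_\lambda/2+2\gamma P,$$
and hence $q_\lambda\le4P$.

Normalize the nonsilent $x_{c\lambda}$ to unit power. Their covariance given $\mathbf o$ has determinant at least $2^{-12J}$. If both $\lambda$ and $\neg\lambda$ are active, (15) gives
$$\operatorname{Cov}(X_\lambda,X_{\neg\lambda}\mid\mathbf o)\succeq2^{-O(J)}\mathbf I.$$
Since $w_\lambda=-X_\lambda+2^{-L/2}\sigma_\lambda$, we also have $\operatorname{Cov}(w_\lambda,w_{\neg\lambda})\succeq2^{-O(J)}\mathbf I$. Given $\mathbf s$ and all earlier relays, however, each of these two antennas has variance at most $4P2^{-L}$. Their relay thus needs rate at least $2L-O(J)>C$, a contradiction. $\square$
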